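# Structural Congruence of the π-Calculus in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Processes of the π-calculus are taken modulo structural congruence. For the static laws alone, testing congruence is equivalent to graph isomorphism. With Milner's replication law, the published algorithms either change the axioms or restrict the processes, and the problem has been reported to be EXPSPACE-hard. Here we solve the unrestricted problem in polynomial time with an oracle for string isomorphism, and hence in quasi-polynomial time. A polynomial bound would put graph isomorphism in P.

The method comes from the match between proof nets and the linear substitution calculus: nets absorb the static laws, and replication becomes a rewriting rule that never consumes its box. Congruence then turns into an orbit problem for permutation groups acting on quotients of lattices. A further result is a quasi-polynomial algorithm for such problems.

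## 1 Introduction

Milner's reduction semantics for the π-calculus [14, 15] rests on *structural congruence*, which says when two terms are two ways of writing one process. Most of its laws are static: they rearrange parallel compositions and scopes. The exception is the replication law $!P\equiv P\mid{!P}$, which changes the size of a term and can create any number of private names. Exploring the states of a process requires comparing terms modulo these laws, so one would like to know what a comparison costs.

*The gap.* Without replication the problem is graph isomorphism complete [11]. With replication, decision procedures are known for modified congruences and for a restricted class of processes [4, 5, 6]. To our knowledge no algorithm for Milner's own relation has been published, and Schmidt-Schauß, Rau, and Sabel report that replication may make the problem EXPSPACE-hard [17].

There are three obstacles. The first is *counting*: the processes $!(a\mid b)\mid{!(b\mid c)}\mid a$ and $!(a\mid b)\mid{!(b\mid c)}\mid c$ are congruent, although neither can be folded. The second is *scoping*: a copy made under a restriction may partly stay there and partly escape. The third is *symmetry*: permuting bound names can have an effect outside their scope (Example 8), and there are exponentially many permutations to try.

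*Nets and a persistent rule.* Accattoli [1] shows that the linear substitution calculus, modulo its structural equivalence, is isomorphic to a presentation of proof nets. The nets absorb the static equations, and the exponential rule makes one copy of a box at a time while leaving the box in place. We apply this division of labour to structural congruence itself. The static laws become equality of nets, and the replication law becomes the only rewriting rule. Since boxes persist, any two steps commute and produce the same material in either order. This is what lets linear algebra take over.

*Contributions.* The main result is that structural congruence is decidable in time $\exp((\log n)^{O(1)})$. It is obtained in four steps.

1. *Linearisation*: two nets are congruent exactly when they give access to the same components and their difference lies in an associated lattice (Theorem 6).
2. *Small presentations*: these lattices have infinitely many coordinates, but they are captured by integer matrices of polynomial size (Section 6).
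3. *Orbits*: the orbit problem for a permutation group acting on a module built from quotients of permutation modules reduces to string isomorphism (Theorem 18).
4. *Algorithm*: polynomially many calls to string isomorphism compute all renamings $\theta$ with $\theta P\equiv Q$ (Theorem 21).

*What the bound says.* The problem lies between graph isomorphism and string isomorphism. We do not prove it complete for either. By the space hierarchy theorem, the lower bound reported in [17] cannot hold for the relation of Definition 1. We have not traced the discrepancy to a particular step or definition of that paper.

*Proofs.* The body states the results. The Appendix proves them in the same order.

### 1.1 Historical Perspective

Engelfriet [3] interpreted a process as a possibly infinite multiset of molecules. Engelfriet and Gelsema [4] proved that equality of these multisets is decidable, and that it is structural congruence extended with laws such as $!(P\mid Q)\equiv{!P}\mid{!Q}$. Such laws remove the counting obstacle. The same authors later treated an intermediate congruence [5], and Milner's congruence on *replication restricted* processes [6]. The latter is the closest earlier work. As we recall it, it already uses linear equations, and the idea of combining connected components with linear algebra should be credited to this line of research.

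The persistent rule has travelled in both directions. Milner's calculus of explicit substitutions [16] treats substitution in the style of replication, and [1] brings that treatment to proof nets. Here it returns to processes.

### 1.2 Related Work on Isomorphism Testing

String isomorphism is the problem at the centre of Luks's method [12], and Babai solved it in quasi-polynomial time [2, 9]. Computing cosets of isomorphisms bottom-up along a decomposition is the method of Grohe, Neuen, Schweitzer, and Wiebking [8, 19], and Lemma 16 is a form of their multiple-coset reduction. Grochow and Qiao combine cohomology with coset intersection to test group isomorphism [7]. We have not found Theorem 18 in the literature, but its ingredients, affine actions and Maschke's averaging, are classical. Arranging restrictions in a hierarchy is also familiar from depth-bounded processes [13]. We need a hierarchy that is invariant under unfolding.

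## 2 The π-Calculus

*Processes.* We use the calculus of [15]:
$$\pi::=x(\vec y)\ \big|\ \bar x\langle\vec y\rangle\ \big|\ \tau\qquad\qquad P,Q::=\textstyle\sum_{i\in I}\pi_i.P_i\ \big|\ (P\mid Q)\ \big|\ \nu x\,P\ \big|\ {!P}.$$
Sums are finite, and $0$ is the empty sum. Processes are identified up to α-equivalence and the order of summands. The set of free names is $\mathrm{fn}(P)$. Renamings are injective and avoid capture.

**Definition 1 (Structural congruence).** The relation $\equiv$ is the least congruence containing the *static laws*
$$P\mid0\equiv P,\qquad P\mid Q\equiv Q\mid P,\qquad(P\mid Q)\mid R\equiv P\mid(Q\mid R),$$
$$\nu x\,0\equiv0,\qquad\nu x\nu y\,P\equiv\nu y\nu x\,P,\qquad\nu x(P\mid Q)\equiv P\mid\nu x\,Q\quad\text{if }x\notin\mathrm{fn}(P),$$
and the *replication law* $!P\equiv P\mid{!P}$.

The *depth* of a process is the largest number of prefixes and replications on a branch of its syntax tree. Every law preserves depth and free names.

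## 3 Nets and Quotient

*Atoms.* Let $[P]$ be the congruence class of $P$. An *atom* is a *box* $![P]$ or a *guard* $\sum_{i\in I}\pi_i.[P_i]$ with $I\neq\emptyset$. Guards are taken up to α-equivalence and the order of summands. Atoms inherit free names and a positive depth from processes. Congruence inside atoms is thus built into their equality, which the algorithm will decide recursively.

**Definition 2 (Nets).** A *net* $\nu X\,M$ consists of a finite multiset $M$ of atoms and a set $X$ of bound names, each free in some atom. Nets are taken up to renaming of $X$.

- *Operations*: $N+N'$ is union, with bound names kept apart. The net $\nu x\,N$ binds $x$ if it is free in $N$, and is $N$ otherwise.
- *Translation*: $\llbracket P\rrbracket$ maps $0$, parallel composition, and restriction to the empty net, $+$, and $\nu$. It maps replications and non-empty sums to single atoms.
- *Unfolding*: $\nu X\,M\to\nu X(M+\llbracket P\rrbracket)$ whenever $![P]$ occurs in $M$. Any member $P$ of the class may be used.

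The equivalence generated by $\to$ is written $\approx$.

**Proposition 3 (Quotient).** *$P\equiv Q$ if and only if $\llbracket P\rrbracket\approx\llbracket Q\rrbracket$.*

*Molecules.* Two atom occurrences are linked if they share a bound name. A *molecule* is a non-empty connected net. Its depth is the largest depth of its atoms. Every net is uniquely a sum of molecules, so nets are the non-negative vectors of the free abelian group on molecules. For a set $S$ of molecules, $\mathbb Z^{(S)}$ is the subgroup generated by $S$.

*Steps.* When a molecule $m$ unfolds, its old atoms stay connected. The result is therefore $m'+e$, where $m'$ is the molecule containing them. We call $m\xrightarrow{e}m'$ a *step*, with *source* $m$, *label* $e$, and *vector* $m'+e-m$. The molecule $m'$ has the depth and the free names of $m$. The molecules of $e$ have smaller depth, and their free names are free in $m$. Every unfolding of a net is a step of one of its molecules.

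*Walks.* A *walk* is a sequence of steps, each taken forwards or backwards, and a *run* is a walk with forward steps only. Labels are added with the corresponding signs. Along a walk from $m$ to $m'$ with label $\ell$, the signed step vectors add up to $m'+\ell-m$.

Molecules joined by a walk are *kin*, written $m\sim m'$, and $\mathrm{kin}(m)$ is the class of $m$. A *chain* is a formal integer combination of steps. Its *boundary* is the same combination of the differences $m'-m$. Every walk determines a chain.

**Lemma 4 (Walks).**

1. *Diamond*: if $m\xrightarrow{e_1}m_1$ and $m\xrightarrow{e_2}m_2$, then $m_1\xrightarrow{e_2}m_3$ and $m_2\xrightarrow{e_1}m_3$ for some $m_3$.
2. *Valleys*: given a walk from $m$ to $m'$ with label $\ell$, there are runs from $m$ and $m'$ to a common molecule whose labels $e,e'$ satisfy $e-e'=\ell$.
3. *Persistence*: if a kin of $m$ has a step with label $e$, then $m$ has a run whose label contains $e$.
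4. *Chains*: if $m\sim m'$, every chain of steps within $\mathrm{kin}(m)$ with boundary $m'-m$ is the chain of a walk from $m$ to $m'$.

## 4 Linearisation

**Definition 5 (Accessibility and lattice).** The set $\mathrm{Acc}(N)$ of molecules *accessible* from $N$ is the least set that contains the molecules of $N$ and, with any molecule, contains its kin and the molecules in the labels of its steps. The group $L(N)$ is generated by the vectors of the steps whose source is in $\mathrm{Acc}(N)$.

Both notions commute with renaming, and
$$\mathrm{Acc}(N+N')=\mathrm{Acc}(N)\cup\mathrm{Acc}(N'),\qquad L(N+N')=L(N)+L(N').$$
A molecule accessible from $m$ is kin to $m$ or has smaller depth.

**Theorem 6 (Linearisation).** *$N\approx N'$ if and only if $\mathrm{Acc}(N)=\mathrm{Acc}(N')$ and $N-N'\in L(N)$.*

**Corollary 7 (Atoms).** *An atom, seen as a molecule without bound names, is kin only to itself. A guard has no steps. A box $b={![P]}$ satisfies*
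$$\mathrm{Acc}(b)=\{b\}\cup\mathrm{Acc}(\llbracket P\rrbracket),\qquad L(b)=L(\llbracket P\rrbracket)+\mathbb Z\llbracket P\rrbracket.$$

**Example 8 (Parity).** Take names $x_1,\dots,x_k$ with $k\ge2$. Put $a_{ij}=\bar x_i\langle x_j\rangle.0$, $t=\tau.0$, and
$$S=\prod_{i\ne j}\big({!(a_{ij}\mid a_{ji})}\mid{!(a_{ij}\mid a_{ij}\mid t)}\big)\ \Big|\ \prod_{i<j}a_{ij}.$$
The lattice is generated by the vectors $a_{ij}+a_{ji}$ and $2a_{ij}+t$. Modulo the lattice, $a_{ji}=a_{ij}+t$ and $2t=0$. Moreover $t\ne0$, as one sees in $\mathbb Z/4$ by sending $t$ to $2$, and $a_{ij}$ to $1$ if $i<j$ and to $-1$ otherwise.

Hence a permutation $\theta$ of the names satisfies $\theta S\equiv S$ exactly when it is even, and $\theta S\equiv S\mid t$ when it is odd. Binding the names gives $\nu\vec x\,S\equiv(\nu\vec x\,S)\mid t$, although $S\not\equiv S\mid t$.

## 5 Cores

To decide kinship we must look inside molecules. Unfolding never creates an atom of maximal depth, so these atoms give a stable place to start.

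**Definition 9 (Core).** The *core* of a molecule with bound names is the set of bound names that occur in its atoms of maximal depth. From now on, $m=\nu X\,M$ means that $X$ is the core of $m$ and that the net $M$ is obtained by making $X$ free. The set $\mathrm{Out}(M)$ consists of the molecules of $\mathrm{Acc}(M)$ with no free name in $X$.

The core is non-empty, and by connectedness every molecule of $M$ has a name in it. Hence the members of $\mathrm{Out}(M)$ have smaller depth than $m$. Given $m$ and $X$, the net $M$ is determined up to a permutation of $X$.

**Lemma 10 (Opening).** *Kin molecules have cores of equal size. Let $m=\nu X\,M$ and $m'=\nu X\,M'$.*

1. *Accessibility*: $\mathrm{Acc}(m)=\mathrm{kin}(m)\cup\mathrm{Out}(M)$.
2. *Equations*: for $d\in\mathbb Z^{(\mathrm{Out}(M))}$, the following are equivalent:
   - $m\sim m'$ and $m-m'-d\in L(m)$;
   - some $\sigma\in\mathrm{Sym}(X)$ satisfies $\mathrm{Acc}(\sigma M')=\mathrm{Acc}(M)$ and $M-\sigma M'-d\in L(M)$.
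3. *Existence*: if $m\sim m'$, then some $d$ satisfies these conditions.

## 6 Finite Presentations

*Forests.* A *forest* is a finite list of nodes, called its roots. A *node* is one of the following:

- a *prefix node* $\pi.F$;
- a *sum node*, whose children are two or more prefix nodes;
- a *box node* $!F$;
- a *restriction node* $\nu X\,F$, which must denote a molecule with core $X$.

Here $F$ is a forest, the *body* of the node. Nodes denote molecules and forests denote nets. Every process can be turned, in polynomial time, into a forest with linearly many nodes and the same net: split it into connected components, extract their cores, and recurse.

Nodes are occurrences, so two nodes may denote the same molecule. We identify a forest with the sum of its roots. In a statement such as $\xi\in L(F)$, a vector $\xi$ of nodes stands for the vector of molecules that it denotes.

*Covers.* The *cover* of a node $u$ is $V(u)=\{u\}\cup V^-(u)$, and the cover $V(F)$ of a forest is the union of the covers of its roots. The set $V^-(u)$ is empty for prefix and sum nodes, and
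$$V^-(!F)=V(F),\qquad V^-(\nu X\,F)=\{v\in V(F):\mathrm{fn}(v)\cap X=\emptyset\}.$$
By induction, every $v\in V^-(u)$ has smaller depth than $u$, and satisfies $\mathrm{fn}(v)\subseteq\mathrm{fn}(u)$ and $V(v)\subseteq V^-(u)$.

The *kernel* of a forest is $K(F)=\{\xi\in\mathbb Z^{V(F)}:\xi\in L(F)\}$. A *transfer* of a molecule $p$ to a node $u$ is a vector $g\in\mathbb Z^{V(u)}$ with $p-g\in L(u)$.

**Lemma 11 (Covers).**

1. *Classes*: $\mathrm{Acc}(F)$ consists of the kin of the nodes of $V(F)$.
2. *Transfers*: every $p\in\mathrm{Acc}(u)$ has a transfer to $u$. Hence $\mathbb Z^{(\mathrm{Acc}(F))}/L(F)\cong\mathbb Z^{V(F)}/K(F)$.
3. *Escaping molecules*: if $u=\nu X\,F$, then $\mathrm{Out}(F)$ and $V^-(u)$ generate the same subgroup of this quotient.

The next two lemmas compute kernels recursively.

**Lemma 12 (Gluing).** *For each ordered pair of kin nodes $w,v\in V(F)$, choose a transfer $g_{w,v}$ of $w$ to $v$. Then $K(F)$ is generated by the vectors $w-g_{w,v}$ and the groups $K(v)$ for $v\in V(F)$.*

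**Lemma 13 (Kernel of a node).**

1. *Prefixes and sums*: $K(u)=0$.
2. *Boxes*: $K(!F)=K(F)+\mathbb ZF$.
3. *Restrictions*: let $u=\nu X\,F$. Let $\Gamma$ be the set of $\sigma\in\mathrm{Sym}(X)$ such that $\mathrm{Acc}(\sigma F)=\mathrm{Acc}(F)$ and $F-\sigma F-d_\sigma\in L(F)$ for some $d_\sigma\in\mathbb Z^{V^-(u)}$. Then $\Gamma$ is a group. The kernel $K(u)$ is generated by $K(F)\cap\mathbb Z^{V^-(u)}$ and the vectors $d_\sigma$ for $\sigma$ in any generating set of $\Gamma$.

Iterating these lemmas could multiply the length of the numbers at every level. The next lemma shows that long numbers are never needed.

**Lemma 14 (Small numbers).** *If $F$ has $s$ nodes in all, then $K(F)$ has a basis whose entries have $s^{O(1)}$ bits.*

## 7 Orbits in Layered Modules

A coset of bijections is given by one element and by generators of its group. We count the empty set as a coset. We use the standard polynomial-time algorithms for membership, stabiliser chains, and pointwise transporters [18], and for Hermite forms, Smith forms, and integer linear systems [10]. The only other external result is the following.

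**Theorem 15 (String isomorphism [2, 9]).** *Given generators of $G\le\mathrm{Sym}(\Omega)$ and two strings indexed by $\Omega$, the coset of elements of $G$ that map the first string to the second can be computed in time $\exp((\log n)^{O(1)})$, where $n$ is the input size.*

We call a solver for this problem *the oracle*. Shifting one string lets it search a coset instead of a group.

For nodes $w,u$, let $\mathrm{Iso}(w,u)$ be the set of bijections $\theta:\mathrm{fn}(w)\to\mathrm{fn}(u)$ with $\theta w\sim u$. These sets are closed under composition and inverse, so they are cosets.

**Lemma 16 (Matching).** *Let $w_1,\dots,w_r$ and $u_1,\dots,u_r$ be nodes with free names in coloured sets $Y'$ and $Y$ respectively, and suppose that $\mathrm{Iso}$ is known for all pairs of them. Polynomial time and one oracle call suffice to compute the coset of colour-preserving bijections $\sigma:Y'\to Y$ for which some permutation $\varrho$ gives $\sigma w_j\sim u_{\varrho(j)}$ for all $j$.*

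Matching handles the accessibility condition of Theorem 6. The lattice condition needs more, because the value of a net modulo its lattice is not a string on which permutations act position by position.

**Definition 17 (Layered module).** Let $G\le\mathrm{Sym}(\Omega)$. A *layered module* is a group $A=\mathbb Z^V/K$ with a linear action of $G$, together with:

- *Layers*: invariant subgroups $0=A_0\subseteq\dots\subseteq A_k=A$;
- *Surjections*: for each $i\geq 1$, an invariant set $\Omega_i\subseteq\Omega$ and an equivariant surjection $\mathbb Z^{\Omega_i}\to A_i/A_{i-1}$.

As an input, it is given by integer matrices for these data and by a polynomial-time procedure computing $\gamma a$ from $\gamma\in G$ and $a\in A$.

**Theorem 18 (Orbits).** *Given generators of $G$, a layered module $A$, and $a,b\in A$, the coset $\{\gamma\in G:\gamma a=b\}$ can be computed in polynomial time with the oracle.*

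The one-layer case covers $\mathbb Z^\Omega/K$ for every invariant lattice $K$, even when the quotient has exponentially large torsion.

## 8 The Algorithm

*The table.* A *transfer matrix* for $\theta\in\mathrm{Iso}(w,u)$ is a linear map $T:\mathbb Z^{V(w)}\to\mathbb Z^{V(u)}$ such that $Tv$ is a transfer of $\theta v$ to $u$ for every $v\in V(w)$. The algorithm treats the nodes of its input by increasing height in the syntax tree. It stores:

1. *Cosets*: $\mathrm{Iso}(w,u)$ for every pair of nodes.
2. *Kernels*: $K(u)$ in Hermite form.
3. *Matrices*: a transfer matrix for one element of each non-empty $\mathrm{Iso}(w,u)$, and for every transversal element in a stabiliser chain of each $\mathrm{Iso}(u,u)$.

**Lemma 19 (Queries).** *Suppose that the table is known for all nodes of height less than $h$, and let $F$ be a forest of renamed copies of such nodes. Then kinship on $V(F)$, transfers between kin nodes of $V(F)$, and $K(F)$ can be computed in time polynomial in the sizes of $F$ and of the table, without the oracle.*

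*Witnesses.* Two nodes have the same *kind* if both are sums, both are boxes, both are restrictions, or both are prefix nodes whose prefixes have the same form and arity. Kin nodes have the same kind.

Let $Y(u)$ consist of $\mathrm{fn}(u)$ and the names bound by the top constructor of $u$. In a prefix node, the colour of a name is the set of positions where it occurs in the prefix. In a restriction node, it says whether the name is in the core. Other nodes use one colour.

For a node $u$ with body $F_u$, let $A(u)$ be $\mathbb Z^{(\mathrm{Acc}(F_u))}/L(F_u)$, further divided by the subgroup generated by $\mathrm{Out}(F_u)$ if $u$ is a restriction. A *witness* from $w$ to $u$ is a colour-preserving bijection $\sigma:Y(w)\to Y(u)$ such that
$$\mathrm{Acc}(\sigma F_w)=\mathrm{Acc}(F_u)\qquad\text{and}\qquad\sigma F_w=F_u\ \text{ in }A(u).$$

**Lemma 20 (Witnesses).** *If $w$ and $u$ have the same kind and are not sums, then $\mathrm{Iso}(w,u)$ consists of the restrictions to $\mathrm{fn}(w)$ of the witnesses from $w$ to $u$.*

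Lemma 16 solves the first condition on witnesses, and Theorem 18 solves the second.

**Theorem 21 (Complexity of structural congruence).** *Given processes $P,Q$ of total size $n$, the coset of bijections $\theta:\mathrm{fn}(P)\to\mathrm{fn}(Q)$ with $\theta P\equiv Q$ can be computed in polynomial time with the oracle. In particular, $P\equiv Q$ is decidable in time $\exp((\log n)^{O(1)})$.*

Without Theorem 15, the same table gives a parameterised bound.

**Corollary 22 (Few names).** *If $|Y(u)|\le k$ for all nodes of the forests of $!P$ and $!Q$, then $P\equiv Q$ is decidable in time $k!\,n^{O(1)}$.*

*The lower bound.* Graph isomorphism hardness is known [11], and it is visible on nets. Encode a directed graph without isolated vertices by restricting all its vertices in the product of the guards $\bar x\langle y\rangle.0$ over its arcs $(x,y)$. There are no boxes, so by Proposition 3 two encodings are congruent exactly when the graphs are isomorphic.

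## 9 Conclusions

Milner's structural congruence, with unrestricted replication and restriction, is decidable in quasi-polynomial time. Reading replication as a persistent rule on nets reduces its effect to lattices, and the symmetries of these lattices are within reach of string isomorphism.

It remains open whether an oracle for graph isomorphism suffices. A reduction would have to deal with Example 8, where a process of quadratic size has the alternating group as its group of symmetries.

## A Proof Appendix

### A.1 Nets and Quotient

**Proof of Proposition 3.**

($\Rightarrow$) Consider the equivalence "$P\equiv Q$ and $\llbracket P\rrbracket\approx\llbracket Q\rrbracket$". It contains the axioms, because static laws give equal nets and the replication law gives one unfolding. It is preserved by parallel composition and restriction, because unfolding is. It is preserved by replication and sums, because atoms depend only on congruence classes. So it contains $\equiv$.

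($\Leftarrow$) A *read back* of a net is a process $\nu\vec x(P_1\mid\dots\mid P_r)$ listing its bound names and representatives of its atoms. Any two read backs of a net are congruent. By induction on $P$, the static laws make $P$ congruent to the read backs of $\llbracket P\rrbracket$. If $N\to N'$, the replication law and scope extrusion make the read backs of $N$ and $N'$ congruent. ∎

**Proof of Lemma 4.**

1. *Diamond.* Perform both unfoldings on one representative of $m$. The label of a step consists of those molecules of the new copy that contain no bound name of the source. It depends only on the copied body and on which free names of the box are bound. The other unfolding changes neither.
2. *Valleys.* By point 1, a backward step followed by a forward step can be replaced by a forward step followed by a backward step, with the same total label. Repeat until all forward steps come first.
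3. *Persistence.* By point 2, $m$ and its kin have runs to a common molecule $r$. Applying point 1 along the second run gives a step of $r$ with label $e$.
4. *Chains.* Subtract the chain of any walk from $m$ to $m'$. The remainder has boundary zero, so it is a sum of chains of closed walks. Join each of these to $m$ by a walk traversed once in each direction, and concatenate. ∎

### A.2 Linearisation

**Proof of Theorem 6.**

($\Rightarrow$) An unfolding replaces a molecule by one of its kin and a label. This preserves $\mathrm{Acc}$ and adds a vector of $L(N)$.

($\Leftarrow$) Call $(N,N')$ *$k$-good* if $N'-N$ is an integer combination of step vectors in which every source is accessible both from a molecule of $N$ of depth at most $k$ and from such a molecule of $N'$. The hypothesis makes the pair $k$-good for large $k$, and a $0$-good pair consists of equal nets. So it suffices to unfold a $k$-good pair into a $(k-1)$-good pair.

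Fix the combination. Call its steps *high* if their source has depth $k$, and *low* otherwise.

*Removing the high steps.* Let $\kappa$ be a kin class of depth $k$. Every vector in the combination has coefficient sum zero on $\kappa$. So $N$ and $N'$ have equally many molecules in $\kappa$, say $m_1,\dots,m_s$ and $m'_1,\dots,m'_s$. If a high step lies in $\kappa$, then $s\ge1$, since its source is kin to a molecule of $N$.

Suppose $s\ge1$. The high steps in $\kappa$ form a chain $c$ with boundary $\sum_i(m_i'-m_i)$. Choose any walks from $m_i$ to $m_i'$ for $i\ge2$. Lemma 4.4 gives a walk from $m_1$ to $m_1'$ such that the chains of the $s$ walks add up to $c$. Let $\ell_i$ be their labels.

Turn each walk into two runs by Lemma 4.2, and perform these runs in $N$ and $N'$. This subtracts $\sum_i(m_i'+\ell_i-m_i)$ from $N'-N$, which is exactly the contribution of $c$. After all classes are treated, the two nets have the same molecules of depth $k$, and their difference is the low part of the combination.

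*Keeping the low steps accessible.* Let $p$ be the source of a low step. It is accessible from a molecule $q$ of the original $N$ of depth at most $k$. If $q$ has depth less than $k$, it is still present.

Otherwise $p$ is accessible from the label $e$ of a step of some kin of $q$. The current nets share a molecule kin to $q$. By Lemma 4.3, that molecule has a run whose label contains $e$. Perform this run in both nets. Their difference is unchanged, and they still have the same molecules of depth $k$.

Do this for every low step, and symmetrically for $N'$. The resulting pair is $(k-1)$-good. ∎

**Proof of Corollary 7.** Steps never remove atoms or bound names from their source, and the steps of $b$ are $b\xrightarrow{\llbracket P'\rrbracket}b$ for $P'\equiv P$. This gives the claims on kinship and guards. By Proposition 3 and Theorem 6, $\mathrm{Acc}(\llbracket P'\rrbracket)=\mathrm{Acc}(\llbracket P\rrbracket)$ and $\llbracket P'\rrbracket-\llbracket P\rrbracket\in L(\llbracket P\rrbracket)$. The two formulas follow. ∎

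### A.3 Cores

**Proof of Lemma 10.** A step of $m$ adds only atoms of smaller depth, so it preserves the core. The steps of $m$ are therefore the steps $m\xrightarrow{e}\nu X\,M_1$ given by unfoldings $M\to M_1+e$, where $M_1$ collects the molecules with a free name in $X$. Every molecule of $M$ has a kin in $M_1$, so $\mathrm{Acc}(M_1)=\mathrm{Acc}(M)$.

Backward steps lift in the same way. We can permute the core names of the source until the opened target is the prescribed net, and this does not affect $e$. Consequently, a walk from $m$ to $m'$ with label $\ell$ gives $\sigma\in\mathrm{Sym}(X)$ with
$$\mathrm{Acc}(\sigma M')=\mathrm{Acc}(M),\qquad\ell\in\mathbb Z^{(\mathrm{Out}(M))},\qquad M-\sigma M'-\ell\in L(M).\tag{1}$$

*Point 1.* The set $\mathrm{kin}(m)\cup\mathrm{Out}(M)$ is closed under kinship and labels. For $\mathrm{kin}(m)$ this follows from the lifting, and for $\mathrm{Out}(M)$ it holds because steps create no free names. So the set contains $\mathrm{Acc}(m)$.

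Conversely, every $p\in\mathrm{Acc}(M)$ has a kin in some net to which $M$ unfolds. Indeed, this property holds for the molecules of $M$, passes to kin, and passes to labels by Lemma 4.3. If $p\in\mathrm{Out}(M)$, we thus have $M\to^*R+q$ with $q\sim p$, and $q$ has no free name in $X$. Binding $X$ shows that $q$ is a molecule of an unfolding of $m$. Hence $p\in\mathrm{Acc}(m)$.

*Point 2.* Assume the first condition. By point 1, $m-m'-d$ is a combination of step vectors from $\mathrm{kin}(m)$ plus an element of $L(M)$. Looking at the coordinates in $\mathrm{kin}(m)$, the chain of these steps has boundary $m-m'$. By Lemma 4.4, its opposite is the chain of a walk from $m$ to $m'$, with label $\ell$ say. The vectors of the original chain then add up to $m-m'-\ell$, so $\ell-d\in L(M)$. Now (1) gives the second condition.

Assume the second condition, and write $d=E-E'$ for nets $E,E'$ made of molecules of $\mathrm{Out}(M)$. Theorem 6 gives $M+E'\approx\sigma M'+E$. Binding $X$ gives $m+E'\approx m'+E$. By point 1, $E'$ is accessible from $m$ and $E$ from $m'$. Theorem 6 therefore yields $\mathrm{Acc}(m)=\mathrm{Acc}(m')$ and $m-m'-d\in L(m)$. Molecules accessible from each other have equal depth, and so they are kin.

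*Point 3.* Take the label of any walk and apply (1). ∎

### A.4 Finite Presentations

**Proof of Lemma 11.**

1. *Classes.* This is an induction on nodes. Use Corollary 7 for prefixes, sums, and boxes. For restrictions, use Lemma 10.1 and the fact that kin molecules have the same free names.
2. *Transfers.* We use induction on the depth of $p$. Take a walk from some $v\in V(u)$ to $p$, with label $\ell$. Then $p=v-\ell$ modulo $L(u)$, and the molecules of $\ell$ are accessible from $u$ and have smaller depth than $p$. The isomorphism follows: the natural map from $\mathbb Z^{V(F)}$ is onto, and its kernel is $K(F)$ by definition.
3. *Escaping molecules.* The nodes of $V^-(u)$ denote members of $\mathrm{Out}(F)$. Conversely, each $p\in\mathrm{Out}(F)$ is kin to some $v\in V^-(u)$. A transfer of $p$ to $v$ is supported on $V^-(u)$, and $L(v)\subseteq L(F)$. ∎

**Proof of Lemma 12.** Let $\Lambda\subseteq K(F)$ be the group generated by the listed elements.

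*Claim.* If $v\in V(F)$, and $\xi\in L(v)$ is supported on nodes of $V(F)$ accessible from $v$, then $\xi\in\Lambda$.

Each $w$ in the support is kin to some $v'\in V(v)$. Replacing $w$ by $g_{w,v'}$ changes $\xi$ by an element of $\Lambda$ that lies in $L(v')\subseteq L(v)$. Making these replacements simultaneously gives an element of $K(v)$. This proves the claim.

For each $p\in\mathrm{Acc}(F)$, choose a kin of $p$ in $V(F)$ and a transfer $\varphi(p)$ to it. Extend $\varphi$ linearly. Then $\varphi(p)$ is supported on nodes accessible from $p$, and $p-\varphi(p)\in L(p)$.

The claim applies to $w-\varphi(w)$ for each $w\in V(F)$, with $v=w$. It also applies to $\varphi(\rho)$ for the vector $\rho$ of any step with source in $\mathrm{Acc}(F)$, with $v$ a kin of that source. Any $\xi\in K(F)$ denotes a combination of such vectors, so $\xi=(\xi-\varphi(\xi))+\varphi(\xi)\in\Lambda$. ∎

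**Proof of Lemma 13.** Points 1 and 2 follow from Corollary 7.

For point 3, elements of $L(u)$ have coefficient sum zero on $\mathrm{kin}(u)$, so $K(u)\subseteq\mathbb Z^{V^-(u)}$. Apply Lemma 10.2 with $m=m'=u$. It says that $\xi\in\mathbb Z^{V^-(u)}$ lies in $K(u)$ exactly when $\xi-d_\sigma\in K(F)$ for some $\sigma\in\Gamma$.

Every $\sigma\in\Gamma$ preserves $L(F)$ and fixes the molecules of $\mathrm{Out}(F)$. Applying $\sigma$ to the equation for $\sigma'$ and adding the equation for $\sigma$ gives
$$F-\sigma\sigma'F-(d_\sigma+d_{\sigma'})\in L(F).$$
So $\Gamma$ is a group, and $\sigma\mapsto d_\sigma$ is a homomorphism modulo $K(F)\cap\mathbb Z^{V^-(u)}$. ∎

**Proof of Lemma 14.** We prove the following by induction on $s$.

*Claim.* There are a set $Z\supseteq V(F)$ of at most $2s$ coordinates and a group $\Lambda\subseteq\mathbb Z^Z$, with at most $2s$ generators whose entries lie in $\{0,\pm1\}$, such that $\Lambda\cap\mathbb Z^{V(F)}$ is a subgroup of finite index in $K(F)$.

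The empty forest is trivial. Otherwise, choose a kin class $\kappa$ of maximal depth that meets $V(F)$. Its members $u_1,\dots,u_k$ in $V(F)$ are roots. Let $F_0$ be the forest of the other roots, so that $\kappa$ is disjoint from $\mathrm{Acc}(F_0)$.

Write vectors over $V(F)$ as $\xi=\sum_ic_iu_i+\eta$, where $\eta$ does not involve the $u_i$. Membership in $K(F)$ forces $\sum_ic_i=0$. In each case below we define a forest $F'$ with at most $s-k$ nodes and take $\Lambda'$ from the induction hypothesis. We then add the coordinates $u_1,\dots,u_k$, one fresh coordinate $\star$, and at most $2k$ generators.

- *Prefixes or sums.* Put $F'=F_0$. Then $\xi\in K(F)$ exactly when $\sum_ic_i=0$ and $\eta\in K(F')$. Add the generators $u_i-\star$.

- *Boxes $u_i={!F_i}$.* Put $F'=F_0+F_1+\dots+F_k$. By Corollary 7, $\xi\in K(F)$ exactly when $\sum_ic_i=0$ and $\eta\in K(F')+\sum_{i\ge1}\mathbb ZF_i$. Add the generators $u_i-\star$ and $F_i$ for $i\ge1$.

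- *Restrictions.* By Lemma 10, we can rename all the cores to one fresh set $X$ so that $u_i=\nu X\,F_i$, $\mathrm{Acc}(F_i)=\mathrm{Acc}(F_1)$, and
$$u_i-u_1-d_i\in L(u_1),\qquad F_i-F_1-d_i\in L(F_1)$$
for some $d_i\in\mathbb Z^{(\mathrm{Out}(F_1))}$. Put $F'=F_0+F_1+\dots+F_k$ and $\xi'=\sum_ic_iF_i+\eta$. Add the generators $u_i-\star-F_i$. Then $\xi\in\Lambda$ exactly when $\sum_ic_i=0$ and $\xi'\in\Lambda'$.

To finish the last case, it suffices to show that when $\sum_ic_i=0$,
$$\xi'\in K(F')\ \Longrightarrow\ \xi\in K(F)\ \Longrightarrow\ |X|!\,\xi'\in K(F').$$
Put $\zeta=\sum_ic_id_i+\eta$. It equals $\xi$ modulo $L(u_1)$ and $\xi'$ modulo $L(F_1)$. Also
$$L(F)=L(u_1)+L(F_0),\qquad L(F')=L(F_1)+L(F_0).$$
Neither $\zeta$ nor any element of $L(F_0)$ involves a member of $\kappa$ or a molecule with a free name in $X$.

If $\xi'\in K(F')$, write $\zeta=\zeta_1+\zeta_0$ with $\zeta_1\in L(F_1)$ and $\zeta_0\in L(F_0)$. Then $\zeta_1$ is supported on $\mathrm{Out}(F_1)$. Lemma 10.2, with the identity permutation, gives $\zeta_1\in L(u_1)$. Hence $\xi\in K(F)$.

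If $\xi\in K(F)$, write $\zeta=\zeta_1+\zeta_0$ with $\zeta_1\in L(u_1)$ and $\zeta_0\in L(F_0)$. Again $\zeta_1$ is supported on $\mathrm{Out}(F_1)$. Lemma 10.2 gives a permutation $\sigma$ of $X$ that preserves $L(F_1)$ and satisfies $F_1-\sigma F_1-\zeta_1\in L(F_1)$. Sum the images of this vector under $\sigma^j$ for $0\le j<|X|!$. The sum telescopes, giving $|X|!\,\zeta_1\in L(F_1)$. Hence $|X|!\,\xi'\in K(F')$, and the claim is proved.

Integer linear algebra now gives a basis of $\Lambda\cap\mathbb Z^{V(F)}$ of size polynomial in $s$. The group $K(F)$ is generated by this basis together with the points of $K(F)$ in the parallelepiped that the basis spans. Those points have polynomial size, and there are at most $2^{s^{O(1)}}$ of them, which bounds the index. Each new generator at least halves the index, so polynomially many suffice. Their Hermite form is the required basis. ∎

### A.5 Orbits in Layered Modules

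**Proof of Lemma 16.** Let $D$ be the disjoint union of the blocks $\{i\}\times(\mathrm{fn}(u_i)\sqcup\{*\})$, and define $D'$ similarly from the $w_j$. Let $C_1$ consist of the bijections $D'\to D$ that, for some $\varrho$, send each block $j$ to block $\varrho(j)$ by some $\theta_j\in\mathrm{Iso}(w_j,u_{\varrho(j)})$, with $*$ going to $*$.

Non-emptiness of $\mathrm{Iso}$ is an equivalence relation, so we can greedily find an element of $C_1$ if there is one. The group of $C_1$ is generated by the groups $\mathrm{Iso}(u_i,u_i)$ acting on single blocks and by one swap for each pair of equivalent blocks. The coset $C_0$ of colour-preserving bijections $Y'\to Y$ is also explicit.

The coset $C_0\times C_1$ maps $Y'\times D'$ to $Y\times D$. An element with first component $\sigma$ carries
$$\{(y,(j,y)):y\in\mathrm{fn}(w_j)\}\quad\text{onto}\quad\{(y,(i,y)):y\in\mathrm{fn}(u_i)\}$$
exactly when every $\theta_j$ is a restriction of $\sigma$. One oracle call on the two indicator strings, with the action on names carried along, finds these elements. Project them to $C_0$. ∎

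**Proof of Theorem 18.**

*Refining the layers.* Let $B=A_i/A_{i-1}$. Compute its Smith decomposition
$$B\cong\mathbb Z/n_1\oplus\dots\oplus\mathbb Z/n_r\oplus\mathbb Z^l,\qquad 1=n_0\mid n_1\mid\dots\mid n_r.$$
By trial division, write each $n_j/n_{j-1}$ as a product of primes at most $|\Omega|$ and one number with no such prime factor. Use these factors to refine the chain $B\supseteq n_1B\supseteq\dots\supseteq n_rB\supseteq0$ by further multiples of $B$. All of its terms are invariant.

Every factor but the last has the form $cB/cqB$, with $n_{j-1}\mid c$ and $cq\mid n_j$. It is a free $\mathbb Z/q$-module, since each cyclic summand of $B$ contributes either $0$ or $\mathbb Z/q$. The last factor $n_rB$ is free over $\mathbb Z$. Multiplication by $c$, or by $n_r$, makes each factor an equivariant quotient of $\mathbb Z^{\Omega_i}$.

We obtain a chain of invariant subgroups of $A$, of polynomial length. Each non-zero factor $D$ comes with an equivariant surjection $p:\mathbb Z^{\Omega_i}\to D$ and is of one of three types:

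1. a vector space over $\mathbb F_q$, for a prime $q\le|\Omega|$;
2. a free $\mathbb Z/q$-module, with $q$ coprime to $|\Omega|!$;
3. a free $\mathbb Z$-module.

*Descending the chain.* For successive terms $A'$ we compute $\{\gamma\in G:\gamma a-b\in A'\}$, starting with $A'=A$. If this set is empty, stop. Otherwise it is a coset $H\gamma_0$, where $H$ stabilises $b$ modulo $A'$.

Let $A''$ be the next term, $D=A'/A''$, and $a'=\gamma_0a$. For $\gamma\in H$, the vectors $f(\gamma)=\gamma a'-a'$ and $b'=b-a'$ lie in $A'$, and we read them in $D$. They satisfy
$$f(\gamma\delta)=f(\gamma)+\gamma f(\delta).\tag{2}$$
The next coset is $\{\gamma\in H:f(\gamma)=b'\}\,\gamma_0$. We compute it with one oracle call.

*Type 1.* View $p$ as a map on $\mathbb F_q^{\Omega_i}$. By (2), the pairs $(v,\gamma)$ with $p(v)=f(\gamma)$ form a subgroup $\hat H$ of $\mathbb F_q^{\Omega_i}\rtimes H$. It is generated by lifts of the generators of $H$ and a basis of $\ker p$. It acts on $\Omega$ through $H$, and on $\Omega_i\times\mathbb F_q$ by
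$$(\omega,z)\mapsto(\gamma\omega,\ z+v(\gamma\omega)).$$
This action has polynomial degree.

The pair $(v,\gamma)$ maps the graph of the zero function to the graph of $v$. Choose $v_0$ with $p(v_0)=b'$, and ask the oracle for the elements of $\hat H$ that map the graph of zero to the graph of $v_0$. They are exactly the pairs $(v_0,\gamma)$ with $f(\gamma)=b'$. Project them to $H$.

*Types 2 and 3.* Put $R=\mathbb Z/q$ for type 2. For type 3, put $R=\mathbb Q$ and embed $D$ in $D\otimes\mathbb Q$. In both cases $|H|$ is invertible in $R$, and we have a surjection $p$ from $R^{\Omega_i}$ onto a free $R$-module.

Averaging a linear section of $p$ over $H$ shows that an equivariant section $s$ exists. By (2), the element $e=-|H|^{-1}\sum_{\delta\in H}f(\delta)$ satisfies $f(\gamma)=\gamma e-e$ for all $\gamma\in H$.

We do not compute these averages. The equations $ps=\mathrm{id}$, $s\gamma=\gamma s$, and $f(\gamma)=\gamma e-e$ are linear in $s$ and $e$, and it suffices to impose them on generators of $H$. So suitable $s$ and $e$ are found in polynomial time. Systems modulo $q$ are solved as integer systems, without factoring $q$. Since $s$ is injective and equivariant,
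$$f(\gamma)=b'\iff\gamma e=e+b'\iff\gamma\,s(e)=s(e+b').$$
The last condition is an instance of string isomorphism, with letters in $R$.

Between rounds we keep only $\gamma_0$ and a generating set of polynomial size for $H$, and we recompute $a'$ from $a$. So the data do not grow from round to round. ∎

### A.6 The Algorithm

**Proof of Lemma 19.** Copies $\theta w$ and $\theta'u$ are kin exactly when they have the same free names and $\theta'^{-1}\theta\in\mathrm{Iso}(w,u)$. This is a membership test.

Transfer matrices compose, because a renaming that makes one node kin to another maps the lattice of the first onto that of the second. Sifting writes any element of $\mathrm{Iso}(w,u)$ as the stored element followed by at most $|\mathrm{fn}(u)|$ transversal elements. Multiplying their matrices gives a transfer matrix of polynomial size, and hence the required transfer. Lemma 12 then gives $K(F)$. ∎

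**Proof of Lemma 20.** For boxes and prefixes, kinship is equality of atoms. So $\theta w\sim u$ exactly when $\theta$ extends to a colour-preserving $\sigma$ with $\sigma F_w\approx F_u$, by Proposition 3. Theorem 6 turns this into the definition of a witness.

For restrictions, kinship requires cores of equal size. Extend $\theta$ by any bijection between the cores, and apply points 2 and 3 of Lemma 10. ∎

**Proof of Theorem 21.** Turn $!P$ and $!Q$ into box nodes. The coset $\mathrm{Iso}$ of these two nodes is the required output. Moreover, $P\equiv Q$ exactly when $\mathrm{fn}(P)=\mathrm{fn}(Q)$ and the coset contains the identity.

It remains to fill the table. At stage $h$ we treat the pairs whose larger height is $h$. Lemma 19 is available for all their proper subnodes.

1. *Cosets.* If $w$ and $u$ have different kinds, the coset is empty. If they are sums, it is empty unless they have equally many children, and then Lemma 16 applied to the children computes it.

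   Otherwise, choose one representative of each kin class in $V(F_w)$ and in $V(F_u)$. If their numbers differ, there is no witness. If they agree, Lemmas 11.1 and 16 give the coset of colour-preserving $\sigma$ with $\mathrm{Acc}(\sigma F_w)=\mathrm{Acc}(F_u)$. When non-empty, it is $G\sigma_0$, where $G$ is the group of colour-preserving permutations of $Y(u)$ that preserve $\mathrm{Acc}(F_u)$.

   Let $\Omega$ consist of $Y(u)$ and the kin classes of $\mathrm{Acc}(F_u)$. Queries give the action of $G$ on $\Omega$. The group $G$ preserves $L(F_u)$, and also $\mathrm{Out}(F_u)$ if $u$ is a restriction, so it acts on $A(u)$. Lemmas 11 and 19 give a presentation of $A(u)$ on the generators $V(F_u)$. To compute $\gamma v$ in this presentation, query the forest $F_u+\gamma F_u$ for a transfer of $\gamma v$ to a kin in $V(F_u)$.

   Let $A_i$ be generated by the accessible molecules of depth at most $i$. By transfers, it is also generated by the nodes of $V(F_u)$ of depth at most $i$. It is invariant under $G$. Modulo $L(F_u)$, kin molecules differ by the label of a walk, which has smaller depth. So the kin classes of depth $i$ form a set $\Omega_i$ with a well-defined equivariant surjection $\mathbb Z^{\Omega_i}\to A_i/A_{i-1}$.

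   Thus $A(u)$ is a layered module. Apply Theorem 18 to $a=\sigma_0F_w$, expressed by transfers, and $b=F_u$. Composing the result with $\sigma_0$ gives the coset of all witnesses, and Lemma 20 gives $\mathrm{Iso}(w,u)$.

2. *Kernels.* Apply Lemma 13. For a restriction $u$, the group $\Gamma$ is the pointwise stabiliser of $\mathrm{fn}(u)$ in the group of witnesses from $u$ to itself, by Lemma 11.3. For each generator $\sigma$, find $d_\sigma\in\mathbb Z^{V^-(u)}$ by solving $F_u-\sigma F_u-d_\sigma\in K(F_u+\sigma F_u)$.

3. *Matrices.* Let $\theta\in\mathrm{Iso}(w,u)$ be one of the polynomially many bijections that need a matrix $T$. Unless the nodes are sums, extend $\theta$ to a witness $\sigma$ by a pointwise transporter computation.

   If $u$ is not a restriction, put $Tw=u$. Otherwise, solve $F_u-\sigma F_w-d\in K(F_u+\sigma F_w)$ for $d\in\mathbb Z^{V^-(u)}$, and put $Tw=u-d$. This is a transfer by Lemma 10.2.

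   For $v\in V^-(w)$, the molecule $\theta v$ is accessible from $u$ and has smaller depth. So it is kin to a node of $V^-(u)$, and a query on $F_u+\sigma F_w$ gives $Tv$. Finally, replace every column of $T$ by its canonical representative modulo the Hermite form of $K(u)$.

*Sizes.* Each stage is polynomial in $n$ and in the size of the table. We check that the table has a polynomial bound independent of $h$.

Cosets of permutations have generating sets of polynomial size. The stored kernels have polynomial size by Lemma 14 and the uniqueness of Hermite forms.

The transfers of $\theta v$ to $u$ are the solutions $g\in\mathbb Z^{V(u)}$ of $\theta v-g\in K(u+\theta w)$. By Lemma 14, this system has a description of polynomial size, so it has a solution of polynomial size. All solutions form one coset of $K(u)$. Its canonical representative can be computed in polynomial time from that small solution, so it too has polynomial size.

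The algorithm therefore runs in polynomial time with the oracle, and Theorem 15 gives the quasi-polynomial bound. ∎

**Proof of Corollary 22.** In step 1 above, enumerate the at most $k!$ bijections $Y(w)\to Y(u)$. By Lemma 19, each can be tested in polynomial time for being a witness or, in the case of sums, for matching the children. Keep a new generator only if it is not already in the current group. Steps 2 and 3 do not use the oracle. ∎
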